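\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{introtheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\cP{\mathcal P}
\newcommand\cO{\mathcal O}
\newcommand\eps{\varepsilon}
\newcommand\htop{h_{\mathrm{top}}}
\DeclareMathOperator\diam{diam}
\newcommand\step[2]{\medbreak\noindent{\sc Step #1.} {\it #2}\smallbreak}

\title{First returns and measures of maximal entropy on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Buzzi, Crovisier and Sarig: a $C^\infty$ surface diffeomorphism with positive entropy has finitely many ergodic measures of maximal entropy, it has exactly one if it is transitive, and that measure is Bernoulli if it is mixing. The main step is a direct construction, from Pesin charts, of a set of positive measure whose first return map is a full shift. No earlier coding or tower is used, and no intersection has to be shown to be transverse.
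\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Measures of maximal entropy}

Newhouse proved that the entropy of a $C^\infty$ diffeomorphism of a closed manifold is maximized by some invariant measure \cite{Newhouse}. His question whether, on a surface and in positive entropy, only finitely many ergodic measures do so was settled by Buzzi, Crovisier and Sarig \cite{BCS}. This paper gives a simpler proof of their theorem.

Throughout, $f$ is a diffeomorphism of a closed Riemannian surface $M$, the distance is $d$, and $h:=\htop(f)$. An invariant Borel probability measure $\mu$ is a \emph{measure of maximal entropy (m.m.e.)} if $h(f,\mu)=h$. Almost all ergodic components of a m.m.e.\ are then m.m.e.'s. The map $f$ is \emph{topologically transitive} if, for all non-empty open sets $U,V$, the set $f^nU$ meets $V$ for arbitrarily large $n$. This is equivalent to the existence of an orbit which is dense in both time directions. It is \emph{topologically mixing} if $f^nU$ meets $V$ for all large $n$.

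\begin{maintheorem}[Buzzi--Crovisier--Sarig]
Suppose that $f$ is $C^\infty$ and $h>0$.
\begin{enumerate}[(1)]
\item There are only finitely many ergodic m.m.e.'s.
\item If $f$ is topologically transitive, there is exactly one m.m.e.
\item If $f$ is topologically mixing, this measure is isomorphic to a Bernoulli scheme.
\end{enumerate}
\end{maintheorem}

\subsection{First returns}

All three assertions are deduced from the following description of a single measure, together with the geometry of its construction. We write $\sigma$ for the left shift.

\begin{introtheorem}\label{t.return}
Let $f$ be $C^{1+\alpha}$, $\alpha>0$, and let $\mu$ be ergodic with $h(f,\mu)>0$. There are a finite or countable set $\cP$, a function $n\colon\cP\to\{1,2,\dots\}$ and a continuous injection $\pi\colon\cP^\Z\to M$, with image $\Lambda$, such that:
\begin{enumerate}[(1)]
\item $\mu(\Lambda)>0$, and the first return of $\pi(\omega)$ to $\Lambda$ occurs at time $n(\omega_0)$, at the point $\pi(\sigma\omega)$;
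\item if $\mu$ is a m.m.e., then $\mu(\,\cdot\,|\Lambda)$ is the image under $\pi$ of the product measure with weights $e^{-hn(S)}$, $S\in\cP$.
\end{enumerate}
\end{introtheorem}

\subsection{Previous results}

The proof in \cite{BCS} starts from Sarig's countable Markov partitions \cite{Sarig13} and extracts an irreducible coding of each homoclinic class. To bound the number of classes, it produces topological intersections of invariant manifolds by means of small quadrilaterals and Yomdin theory. It then makes them transverse, using Katok's horseshoes, Lipschitz holonomies, dimension estimates and a Sard theorem for laminations. The Bernoulli property comes from \cite{Sarig11}. Other ways of controlling the classes, through the size of invariant manifolds, appear in \cite{LuoYang,Ghezal,BLY}. They do not replace the coding, which is what gives uniqueness inside a class.

Two later works are closest to this one. Climenhaga, Luzzatto and Pesin \cite{CLP} lift every hyperbolic measure on a surface to a Young tower with the first return property for an iterate of $f$. Theorem~\ref{t.return}(1) is a variant of their result, and the idea of adding branches for ``almost returns'' to a Pesin set is theirs. Their proof needs a theory of non-uniform pseudo-orbits and ``nice domains'' bounded by invariant manifolds of periodic points.

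Lin and Tian \cite{LT} use the branches of \cite{CLP} to show that a transitive $C^{1+\alpha}$ surface diffeomorphism with positive entropy has at most one m.m.e. They replace transverse intersections by topological \emph{passages}, and gain entropy by dividing a fixed time between two measures in many ways. We use both ideas. Their theorem does not cover finiteness or the Bernoulli property.

\subsection{Discussion of the techniques}

The argument has three steps.

\begin{enumerate}[(1)]
\item \emph{Each ergodic m.m.e.\ is a renewal process.} Take a small square $B$ in a Pesin chart and a Pesin set $A$ near its center. A \emph{branch} is a hyperbolic component $S$ of $B\cap f^{-n}B$ such that $S$ and $f^nS$ both meet $A$, possibly along different orbits. If an orbit can be cut into branches in several ways, then making all the cuts at once again gives branches. Hence orbits factor uniquely into indecomposable branches, and these form the alphabet $\cP$.
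\item \emph{The squares of two distinct ergodic m.m.e.'s are not joined by passages in both directions.} By the renewal theorem, each square carries at least $ce^{hk}$ orbit segments of length $k$, for large $k$ in an arithmetic progression. The freedom to choose when to change squares would give more segments than the entropy allows.
\item \emph{Passages exist.} They are forced by transitivity, and also by the presence of too many ergodic m.m.e.'s.
\end{enumerate}

The main simplification is the proof of step~(1), in Lemmas~\ref{l.strip}--\ref{l.union}. Since branches meet $A$, all cuts occur well inside $B$, so the boundary of $B$ needs no dynamical property. For the same reason, the hyperbolicity of a new branch is always derived afresh from two orbits of $A$, so the constants do not deteriorate. Knowing the measure exactly then reduces step~(2) to a direct count, in place of the entropy estimates for synchronized returns in \cite{LT}. Step~(3) follows the quadrilateral arguments of \cite[Sections 5 and 6]{BCS}, which become short once topological crossings suffice.

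Several older ideas also enter. Branches attached to true returns go back to Katok \cite{Katok}, and we describe them in the cross coordinates of Shilnikov and of Palis and Yoccoz \cite{PY}. Strips were used to count m.m.e.'s by Buzzi \cite{Buzzi09}. An overlap property like Lemma~\ref{l.union} underlies Climenhaga's towers for shift spaces \cite{Climenhaga}. The computation of the weights is a case of Gurevich's theorem \cite{Gurevich}. Burns and Weiss \cite{BW} showed that topological crossings create entropy.

None of the results in these two subsections is assumed. Besides basic ergodic theory (the variational principle, Ruelle's inequality, the formulas of Kac and Abramov), we use Pesin charts, the renewal theorem, the Bernoulli property of mixing Markov chains, a crossing property of planar continua, and two classical consequences of Yomdin theory. Each is stated where it is needed. We do not reprove the other results of \cite{BCS}, such as the spectral decomposition.

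\subsubsection*{Outline of the paper}

Section~\ref{s.branches} proves Theorem~\ref{t.return}. Section~\ref{s.passages} gives a criterion for the existence of a passage and carries out step~(2). Section~\ref{s.main} proves the Main Theorem, and is the only place where $C^\infty$ smoothness is used.

\section{Branches and first returns}\label{s.branches}

In this section $f$ is $C^{1+\alpha}$ and $\mu$ is an ergodic measure with positive entropy. We write $\|\cdot\|$ for the Riemannian norm and $|\cdot|$ for the maximum norm on $\R^2$. Matrices carry the corresponding operator norm.

\subsection{Pesin charts and the box}\label{ss.box}

By Ruelle's inequality for $f$ and $f^{-1}$, there is $\chi>0$ such that one Lyapunov exponent of $\mu$ is larger than $5\chi$ and the other is smaller than $-5\chi$. Fix $\eps>0$ with
\begin{equation}\label{e.eps}
\eps<\chi/4,\qquad e^{5\chi}-16\eps\geq e^{4\chi},\qquad e^{-5\chi}+2\eps\leq e^{-4\chi}.
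\end{equation}

We use Pesin charts in the following form. It is obtained from \cite[Theorem S.3.1]{KM} or \cite[Section 2.1]{LY} by rescaling the charts by a constant and restricting them to Riemannian balls. There are an invariant set $X$ of full measure, a measurable function $\ell\colon X\to[1,\infty)$ with $\ell\circ f^{\pm1}\leq e^\eps\ell$, and a measurable family of linear isomorphisms $L_x\colon T_xM\to\R^2$, such that the coordinates $\psi_x:=L_x\circ\exp_x^{-1}$ have the following properties at each point $\zeta$ with $d(\zeta,x)<1/\ell(x)$.
\begin{enumerate}[\quad(P1)]
\item $\|v\|\leq|D\psi_x\,v|\leq\ell(x)\|v\|$ for all $v\in T_\zeta M$.
\item The matrix of $D_\zeta f$ in the coordinates $\psi_x,\psi_{fx}$ is within $\eps$ of a diagonal matrix whose first entry has modulus at least $e^{5\chi}$ and whose second has modulus at most $e^{-5\chi}$. The same holds for $D_\zeta f^{-1}$ in the coordinates $\psi_x,\psi_{f^{-1}x}$, with the two axes exchanged.
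\end{enumerate}

Periodic points form a $\mu$-null set. By Lusin's theorem there is a compact set $A_0\subset X$ of positive measure, without periodic points, on which $L_x$ is continuous and $\ell$ is bounded by a constant $\ell_0$. Take $x_0$ in the support of $\mu|_{A_0}$ and write $\psi:=\psi_{x_0}=(u,s)$. We make three choices, in this order.
\begin{itemize}
\item[--] A number $0<\rho<1/(2\ell_0)$ such that, if $x\in A_0$, $d(x,x_0)<\rho$ and $d(\zeta,x)<\rho$, then (P2) holds with $\psi$ in place of $\psi_x$ and $2\eps$ in place of $\eps$. This is possible because the matrices in (P2) are uniformly bounded there, and $\psi_x\to\psi$ in the $C^1$ topology near $x_0$ as $x\to x_0$ in $A_0$.
\item[--] An integer $n_0$ such that
\begin{equation}\label{e.n0}
\ell_0\,e^{4\chi-\chi n_0/4}\leq 1/8 .
\end{equation}
\item[--] A number $0<r<\rho/5$ such that the \emph{box} $B:=\psi^{-1}([-r,r]^2)$ satisfies
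\begin{equation}\label{e.long}
B\cap f^kB=\varnothing\qquad(0<k<n_0).
\end{equation}
This is possible because $x_0$ is not periodic.
\end{itemize}
We identify $B$ with $[-r,r]^2$, write $tB$ for $[-tr,tr]^2$, and set
$$A:=A_0\cap\tfrac14B .$$
Then $\mu(A)>0$. By (P1), all points of $B$ are within distance $r$ of $x_0$.

Replacing $f$ by $f^{-1}$ and exchanging $u$ with $s$ preserves this setting. It also preserves the definitions below, a strip $S$ of length $n$ being replaced by $f^nS$. We call this symmetry \emph{time reversal}.

\subsection{Strips}

Given $n\geq1$, write $\langle k\rangle:=\min(k,n-k)$ and $\Theta(z):=(u(f^nz),s(z))$.

\begin{definition}
A \emph{strip of length $n$} is a connected component $S$ of $B\cap f^{-n}B$ which is mapped homeomorphically onto $[-r,r]^2$ by $\Theta$, and such that for all $z,z'\in S$:
\begin{enumerate}[\quad\rm(S1)]
\item $|u(z)-u(z')|$ and $|s(f^nz)-s(f^nz')|$ are at most $\frac18|\Theta(z)-\Theta(z')|$;
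\item $d(f^kz,f^kz')\leq e^{-\chi\langle k\rangle}|\Theta(z)-\Theta(z')|$ for $0\leq k\leq n$.
\end{enumerate}
\end{definition}

The length is part of the data and is denoted by $n(S)$. Distinct strips of the same length are disjoint closed discs, so there are at most countably many strips.

The next lemma contains all the hyperbolic analysis in the paper. It says that an orbit segment which follows the future of one point of $A$ and the past of another lies in a strip.

\begin{lemma}\label{l.strip}
Let $n\geq1$ and $z\in\frac12B\cap f^{-n}(\frac12B)$. Suppose that there are $x,y\in A$ with
$$d(f^kz,f^kx)\leq 2re^{-\chi\langle k\rangle}\quad\text{and}\quad d(f^kz,f^{k-n}y)\leq 2re^{-\chi\langle k\rangle}\qquad(0\leq k\leq n).$$
Then the component of $z$ in $B\cap f^{-n}B$ is a strip.
\end{lemma}

\begin{proof}
By \eqref{e.long}, $n\geq n_0$. The map $\Theta$ is defined on the open set
$$\Omega:=\{\zeta\in M:\ d(f^k\zeta,f^kz)<3re^{-\chi\langle k\rangle}\text{ for }0\leq k\leq n\}.$$

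\step{1}{For $\zeta\in\Omega$, $v\in T_\zeta M$ and $v_k:=Df^kv$, we have
\begin{equation}\label{e.linear}
N:=\max_{0\leq k\leq n}e^{\chi\langle k\rangle}\|v_k\|\leq|D\Theta\,v|,\qquad
\max\{|Du\,v_0|,|Ds\,v_n|\}\leq\tfrac18|D\Theta\,v| .
\end{equation}}

Let $m:=\lfloor 3n/4\rfloor$. For $k\leq m$ we have $\langle k\rangle\geq k/3$, hence
$$d(f^k\zeta,f^kx)<5re^{-\chi k/3}\leq\rho e^{-\eps k}\leq1/\ell(f^kx).$$
So we may read $v_0$ in the chart $\psi$, and $v_k$ in the chart $\psi_{f^kx}$ for $1\leq k\leq m$. Denote the components by $v_k^u,v_k^s$ and the maximum of their moduli by $|v_k|$. By (P2) and \eqref{e.eps},
$$|v^u_{k+1}|\geq e^{5\chi}|v_k^u|-2\eps|v_k|,\qquad |v^s_{k+1}|\leq e^{-4\chi}|v_k|\qquad(0\leq k<m).$$
Let $c\in\{1,8\}$. It follows that once $|v_k^s|\leq c|v_k^u|$ holds, it keeps holding up to time $m$, and $|v^u_k|$ is multiplied by at least $e^{4\chi}$ at each step. As long as it fails for $c=1$, the norm $|v_k|=|v_k^s|$ is multiplied by at most $e^{-4\chi}$ at each step. The cases $c=1$ and $c=8$ therefore give, respectively,
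\begin{equation}\label{e.oneside}
|v_k|\leq\max\{e^{-4\chi k}|v_0^s|,\ e^{-4\chi(m-k)}|v_m|\},\qquad
|v_0^u|\leq\max\{\tfrac18|v_0^s|,\ e^{-4\chi m}|v_m|\}.
\end{equation}
By (P1), $\|v_k\|\leq|v_k|$ and $|v_m|\leq\ell_0e^{\eps m}\|v_m\|\leq\ell_0e^{\chi n/4}N$. For $k\leq n/2$ we have $m-k\geq n/4-1$, so \eqref{e.n0} yields
$$e^{\chi k}e^{-4\chi(m-k)}|v_m|\leq\ell_0e^{4\chi-\chi n/4}N\leq N/8 .$$
Since $|v_0^s|\leq|D\Theta\,v|$, we obtain from \eqref{e.oneside}
$$\max_{k\leq n/2}e^{\chi\langle k\rangle}\|v_k\|\leq\max\{|D\Theta\,v|,N/8\},\qquad
|Du\,v_0|\leq\tfrac18\max\{|D\Theta\,v|,N\}.$$
Time reversal, using the charts along the backward orbit of $y$, gives the same bounds for $k\geq n/2$ and for $|Ds\,v_n|$. Thus $N\leq\max\{|D\Theta\,v|,N/8\}$, and \eqref{e.linear} follows.

\step{2}{Inverting $\Theta$.}

By \eqref{e.linear}, $\Theta$ is a local diffeomorphism on $\Omega$. Given $\xi\in[-r,r]^2$, lift the segment from $\Theta(z)$ to $\xi$, starting at $z$. This segment has length at most $2r$. By \eqref{e.linear}, any partial lift stays in the compact set
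$$\{\zeta:\ d(f^k\zeta,f^kz)\leq2re^{-\chi\langle k\rangle}\text{ for }0\leq k\leq n\}\subset\Omega,$$
so the whole segment lifts. Lifts by a local homeomorphism depend continuously on the path. Hence the endpoint $G(\xi)$ is continuous in $\xi$, and $G$ is locally a $C^1$ inverse of $\Theta$.

Let $S:=G([-r,r]^2)$, a compact connected set containing $z$. Integrating \eqref{e.linear} along the images of segments under $G$ gives (S1) and (S2). Comparing with $z$ in (S1), we get $|u|\leq3r/4$ on $S$ and $|s|\leq3r/4$ on $f^nS$. So $S\subset B\cap f^{-n}B$. Finally, if $\zeta\in B\cap f^{-n}B$ is close to a point of $S$, then $\Theta(\zeta)\in[-r,r]^2$, and $\zeta=G(\Theta(\zeta))$ because $\Theta$ is locally injective. Thus $S$ is open in $B\cap f^{-n}B$, and it is a component.
\end{proof}

\subsection{Branches and unique factorization}

\begin{definition}
A \emph{branch} is a strip $S$ such that both $S$ and $f^{n(S)}S$ meet $A$.
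\end{definition}

\begin{lemma}\label{l.center}
Let $S$ be a branch of length $n$.
\begin{enumerate}[(1)]
\item $|u|\leq r/2$ on $S$, and $|s|\leq r/2$ on $f^nS$.
\item If $0<k<n$ and $f^kS$ meets $\frac12B$, then $f^kS\subset B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from (S1) and $A\subset\frac14B$. In item (2), both $k$ and $n-k$ are at least $n_0$ by \eqref{e.long}. So (S2) and \eqref{e.n0} give $\diam f^kS\leq2re^{-\chi n_0}\leq r/(4\ell_0)$. By (P1), the distance from $\frac12B$ to $M\setminus B$ is at least $r/(2\ell_0)$.
\end{proof}

Let $I$ be a finite or infinite interval of $\Z$. A \emph{parsing of $z$ over $I$} is a set $T\subset I$, with the same infimum and supremum as $I$, such that for any consecutive elements $b<c$ of $T$ the point $f^bz$ lies in a branch of length $c-b$. By Lemma~\ref{l.center}(1),
\begin{equation}\label{e.cut}
f^tz\in\tfrac12B\quad\text{for each $t\in T$ which is not an endpoint of $I$.}
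\end{equation}

\begin{lemma}\label{l.union}
If $z$ has a parsing over $I$, then the union of all its parsings over $I$ is a parsing.
\end{lemma}

\begin{proof}
Let $b<c$ be consecutive in the union, and put $n:=c-b$. In some parsing $b$ has a successor $c'\geq c$, and in some parsing $c$ has a predecessor $b'\leq b$. So there are branches
$$S^+\ni f^bz\ \text{ of length }c'-b,\qquad S^-\ni f^{b'}z\ \text{ of length }c-b'.$$
We must find a branch of length $n$ containing $f^bz$. If $c'=c$ or $b'=b$, we already have one. Otherwise $b'<b<c<c'$, and $f^bz,f^cz\in\frac12B$ by \eqref{e.cut}.

Choose $x\in A\cap S^+$ and $y\in A\cap f^{c-b'}S^-$. Both branches are longer than $n$, so their property (S2) shows that $f^bz$, $x$, $y$ satisfy the assumptions of Lemma~\ref{l.strip}. Hence the component $S$ of $f^bz$ in $B\cap f^{-n}B$ is a strip.

By Lemma~\ref{l.center}(2), $f^nS^+\subset B$ and $f^{b-b'}S^-\subset B$. Thus $S^+$ and $f^{b-b'}S^-$ are connected subsets of $B\cap f^{-n}B$. Both contain $f^bz$, so both lie in $S$. In particular $x\in S$ and $y\in f^nS$, and $S$ is a branch.
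\end{proof}

We call this union the \emph{finest parsing} of $z$ over $I$.

All points of a branch $S$ of length $n$ have the same parsings over $[0,n]$. Indeed, let $0=t_0<\dots<t_j=n$ be a parsing of one of them. By \eqref{e.cut} and Lemma~\ref{l.center}(2), all the sets $f^{t_i}S$ lie in $B$. Being connected, $f^{t_i}S$ then lies in a single component of $B\cap f^{-(t_{i+1}-t_i)}B$ for each $i<j$, and this component is a branch.

We say that $S$ is \emph{prime} if $\{0,n\}$ is the only parsing of its points over $[0,n]$. Let $\cP$ be the set of prime branches. A parsing uses only prime branches if and only if it cannot be enlarged. So Lemma~\ref{l.union} gives:

\begin{corollary}\label{c.unique}
If $z$ has a parsing over $I$, then exactly one of its parsings over $I$ uses only prime branches, namely the finest one.
\end{corollary}

\subsection{The coding}

For a \emph{word} $w=S_0\cdots S_{j-1}$ in the alphabet $\cP$, put
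$$t_i:=n(S_0)+\dots+n(S_{i-1}),\qquad n(w):=t_j,\qquad S_w:=\bigcap_{0\leq i<j}f^{-t_i}S_i .$$
We call $n(w)$ the \emph{length} of $w$. For $\omega\in\cP^\Z$, define $t_i$, $i\in\Z$, by $t_0=0$ and $t_{i+1}-t_i=n(\omega_i)$. The \emph{stable} and \emph{unstable curves} of $\omega$ are
$$V^s(\omega):=\bigcap_{i\geq0}f^{-t_i}\omega_i,\qquad V^u(\omega):=\bigcap_{i<0}f^{-t_i}\omega_i .$$
By Corollary~\ref{c.unique}, distinct words of equal length have disjoint sets $S_w$, and distinct futures $(\omega_i)_{i\geq0}$ have disjoint stable curves.

\begin{lemma}\label{l.coding}
The following properties hold, as do their time reversals.
\begin{enumerate}[(1)]
\item $V^s(\omega)\cap V^u(\omega)$ is a single point $\pi(\omega)$, which depends continuously on $\omega$.
\item $V^s(\omega)$ is the graph $u=g_\omega(s)$ of a $\frac18$-Lipschitz function $g_\omega\colon[-r,r]\to[-r/2,r/2]$. Moreover $|u-g_\omega(s)|\leq2r8^{-j}$ on $S_{\omega_0\cdots\omega_{j-1}}$.
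\item The sums $\sum_{k=0}^{n(w)}\diam f^kS_w$ are bounded independently of the word $w$. In particular $\diam f^kV^s(\omega)\to0$ as $k\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a branch $S$ of length $n$, define $C_S\colon[-r,r]^2\to[-r,r]^2$ by $C_S(\Theta(z)):=(u(z),s(f^nz))$, $z\in S$. It is $\frac18$-Lipschitz by (S1). Points $z_i=(u_i,s_i)$ of $B$ satisfy $z_i\in\omega_i$ and $f^{n(\omega_i)}z_i=z_{i+1}$ if and only if
$$(u_i,s_{i+1})=C_{\omega_i}(u_{i+1},s_i).$$
By the contraction principle in the supremum norm, these equations have a unique solution indexed by $\Z$. They also have a unique solution indexed by $i\geq0$ with $s_0$ prescribed. This defines $\pi(\omega)$ and $g_\omega$, and $|g_\omega|\leq r/2$ by Lemma~\ref{l.center}(1).

Let $w$ have $j$ letters, let $z,z'\in S_w$, and put $\delta_i:=|f^{t_i}z-f^{t_i}z'|\leq2r$. Applying (S1) to the branches on either side of $t_i$ gives $\delta_i\leq\frac18\max(\delta_{i-1},\delta_i,\delta_{i+1})$, that is,
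\begin{equation}\label{e.convex}
\delta_i\leq\tfrac18\max(\delta_{i-1},\delta_{i+1})\qquad(0<i<j).
\end{equation}
Hence $\delta_i\leq2r8^{-\min(i,j-i)}$, which shows that $\pi$ is continuous. With (S2) it also gives
$$\diam f^kS_w\leq2r\,8^{-\min(i,j-i-1)}\,e^{-\chi\min(k-t_i,\,t_{i+1}-k)}\qquad(t_i\leq k\leq t_{i+1}),$$
and (3) follows by summation.

Finally, suppose that $|u(z)-u(z')|>\frac18|s(z)-s(z')|$. Then (S1) forces $\delta_1\geq8|u(z)-u(z')|\geq\delta_0$, and \eqref{e.convex} gives $\delta_{i+1}\geq8\delta_i$ for $0<i<j$. So in all cases
$$|u(z)-u(z')|\leq\max\{\tfrac18|s(z)-s(z')|,\ 2r8^{-j}\}.$$
This proves the estimates in (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.return}]
(1) By Corollary~\ref{c.unique}, the finest parsing of $\pi(\omega)$ over $\Z$ is $\{t_i:i\in\Z\}$. So $\pi(\omega)$ determines the times $t_i$, and then the branches $\omega_i$. Thus $\pi$ is injective, and hence a Borel isomorphism onto the Borel set $\Lambda$.

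The same corollary shows that $z\in\Lambda$ if and only if $z$ has a parsing over $\Z$ containing $0$. Therefore $f^k\pi(\omega)\in\Lambda$ if and only if $k$ is one of the $t_i$. This identifies the first return.

If $x\in A$ and $f^nx\in A$ with $n\geq1$, then Lemma~\ref{l.strip}, applied with $z=x$ and $y=f^nx$, places $x$ in a branch of length $n$. By Poincar\'e recurrence, $\{k\in\Z:f^kx\in A\}$ is therefore a parsing for almost every $x\in A$. Hence $\mu(\Lambda)\geq\mu(A)>0$.

\smallskip
(2) We first show that
\begin{equation}\label{e.kraft}
\sum_{S\in\cP}e^{-hn(S)}\leq1 .
\end{equation}
Let $\mathcal F\subset\cP$ be finite and non-empty, and let $Z:=\sum_{S\in\mathcal F}e^{-hn(S)}$. The product measure on $\mathcal F^\Z$ with weights $e^{-hn(S)}/Z$ has entropy $ht+\log Z$, where $t$ is the mean of $n(\omega_0)$. By (1), its image under $\pi$ is the normalized restriction to $\Lambda$ of an ergodic $f$-invariant probability measure. By Abramov's formula, the entropy of that measure is $h+t^{-1}\log Z$. So $Z\leq1$, which proves \eqref{e.kraft}.

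Now let $\mu$ be a m.m.e., let $\bar\mu$ be the shift-invariant measure corresponding to $\mu(\,\cdot\,|\Lambda)$, and put $\beta_S:=\bar\mu\{\omega_0=S\}$. The formulas of Kac and Abramov give
$$\bar n:=\sum_S\beta_Sn(S)=1/\mu(\Lambda),\qquad h(\sigma,\bar\mu)=h\bar n .$$
Let $H:=-\sum_S\beta_S\log\beta_S$, so that $H\geq h(\sigma,\bar\mu)$. Using $\log t\leq t-1$ and \eqref{e.kraft},
$$0\leq H-h\bar n=\sum_{\beta_S>0}\beta_S\log\frac{e^{-hn(S)}}{\beta_S}\leq\sum_{\beta_S>0}e^{-hn(S)}-1\leq0 .$$
Equality holds throughout. This forces $\beta_S=e^{-hn(S)}$ for every $S\in\cP$. It also gives $h(\sigma,\bar\mu)=H<\infty$, which means that the coordinates $\omega_i$ are independent.
\end{proof}

\subsection{Renewal and the Bernoulli property}

\begin{corollary}\label{c.renewal}
Suppose that $\mu$ is a m.m.e., and let $q:=\gcd\{n(S):S\in\cP\}$.
\begin{enumerate}[(1)]
\item If $W_k$ is the number of words of length $k$, then $W_ke^{-hk}\to q\,\mu(\Lambda)$ as $k\to\infty$ along multiples of $q$.
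\item If $\mu$ is ergodic for $f^q$, then $(f,\mu)$ is isomorphic to a Bernoulli scheme.
\end{enumerate}
\end{corollary}

\begin{proof}
The variables $n(\omega_i)$ are independent and identically distributed, with mean $\bar n=1/\mu(\Lambda)$. The number $W_ke^{-hk}$ is the probability that $k$ is one of their partial sums. The renewal theorem \cite[Chapter XIII]{Feller} states that this probability tends to $q/\bar n$ along multiples of $q$. This proves (1).

The set $\bigcup_{k\in\Z}f^{kq}\Lambda$ is $f^q$-invariant and has measure $1/q$, so $q=1$ in case (2). Assign the state $(\omega_0,i)$ to the point $f^i\pi(\omega)$, for $0\leq i<n(\omega_0)$. By Theorem~\ref{t.return}, the sequence of states along an orbit is an isomorphism from $(f,\mu)$ to a stationary Markov chain with countably many states, which is irreducible and aperiodic.

Such a chain is Bernoulli. Indeed, its transition probabilities converge in total variation to the stationary law \cite[Chapter XV]{Feller}. So each finite partition of the states defines a weak Bernoulli process, and hence a Bernoulli factor \cite{FO}. A system generated by an increasing sequence of Bernoulli factors is Bernoulli \cite{Ornstein}.
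\end{proof}

\section{Quadrilaterals and passages}\label{s.passages}

In this section $f$ is $C^{1+\alpha}$ and $h>0$. For each ergodic m.m.e.\ $\mu$ we fix, once and for all, the objects $B,\cP,\pi,\Lambda$ of Section~\ref{s.branches}. Those of a second ergodic m.m.e.\ $\mu'$ are denoted by $B',\cP',\pi',\Lambda'$.

\subsection{Periodic orbits and quadrilaterals}

For a periodic point $p$, let $W^s(p)$ and $W^u(p)$ be the sets of points $z$ such that $d(f^kz,f^kp)\to0$ as $k\to+\infty$ and as $k\to-\infty$, respectively. Their unions over a periodic orbit $\cO$ are denoted by $W^s(\cO)$ and $W^u(\cO)$. Distinct periodic orbits have disjoint stable sets and disjoint unstable sets. By Lemma~\ref{l.coding}(3), a stable curve which meets $W^s(p)$ is contained in it, and likewise for unstable curves.

Since $\mu$ has no atoms, $\cP$ has at least two elements. So infinitely many periodic orbits meet $\Lambda$.

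\begin{definition}
Let $\cO$ be a periodic orbit meeting $\Lambda$. An \emph{$\cO$-quadrilateral in $B$} is a set
$$Q=\{(u,s):\ g_1(s)<u<g_2(s),\ \ g_3(u)<s<g_4(u)\},$$
where the graphs of $g_1<g_2$ are stable curves contained in $W^s(\cO)$, and those of $g_3<g_4$ are unstable curves contained in $W^u(\cO)$.
\end{definition}

The four functions are $\frac18$-Lipschitz, so the graphs of $(1-a)g_1+ag_2$ and $(1-b)g_3+bg_4$ meet exactly once for each $(a,b)\in[0,1]^2$. This gives a homeomorphism from $[0,1]^2$ onto $\overline Q\subset\frac12B$. Thus $Q$ is an open disc, bounded alternately by two stable sides and two unstable sides. We denote their unions by $\partial^sQ$ and $\partial^uQ$.

\begin{lemma}\label{l.periodic}
Let $\cO$ be a periodic orbit meeting $\Lambda$.
\begin{enumerate}[(1)]
\item $\Lambda\subset\overline{W^s(\cO)\cap W^u(\cO)}$.
\item For $p\in\cO$, any two points of $W^u(p)$ lie on an arc $f^mV^u(\xi)\subset W^u(p)$, with $m\geq0$ and $\xi\in\cP^\Z$.
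\item $\mu$-almost every point of $\Lambda$ lies in $\cO$-quadrilaterals of arbitrarily small diameter.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi(\xi)\in\cO$. The sequence $\xi$ is periodic, by Theorem~\ref{t.return}(1). If $\omega_i=\xi_i$ for all large $i>0$, then an iterate of $V^s(\omega)$ lies in some $V^s(\sigma^i\xi)$, so $V^s(\omega)\subset W^s(\cO)$. The same applies to unstable curves. Sequences which agree with $\xi$ for large $|i|$ are dense, and (1) follows.

The point $\pi(\sigma^i\xi)$ and its first return are interior to $B$, so $\pi(\sigma^i\xi)$ is interior to the component $\xi_i$ of $B\cap f^{-n(\xi_i)}B$. Hence, if $z\in W^u(p)$, then $f^{-m}z\in V^u(\xi)$ for every large $m$ such that $f^{-m}p=\pi(\xi)$. This proves (2).

Stable curves with distinct futures are disjoint graphs, so they are ordered from left to right. For each word $w$, discard the futures which are leftmost or rightmost among those beginning with $w$. This removes countably many futures, and each has probability zero by Theorem~\ref{t.return}(2). If the future of $\omega$ remains, then for each $j$ there are $\omega',\omega''$, agreeing with $\omega$ at the indices $0,\dots,j-1$, such that $g_{\omega'}<g_\omega<g_{\omega''}$. By Lemma~\ref{l.coding}(2), both functions are within $2r8^{-j}$ of $g_\omega$, and the strict inequalities persist if sufficiently distant tails of $\omega',\omega''$ are replaced by that of $\xi$. Treating the past in the same way, we obtain an $\cO$-quadrilateral containing $\pi(\omega)$, of diameter $O(8^{-j})$.
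\end{proof}

\subsection{Passages}

A continuum (a compact connected set) in a closed rectangle is \emph{horizontal} if it meets the left and right sides, and \emph{vertical} if it meets the top and bottom sides. In a box, $u$ is the horizontal coordinate. We use the following classical fact:
\begin{itemize}
\item[($*$)] \emph{A compact subset $K$ of a rectangle contains a horizontal continuum if and only if it meets every vertical continuum.}
\end{itemize}
(Disjoint horizontal and vertical continua would yield disjoint horizontal and vertical polygonal arcs, contrary to Jordan's theorem. For the converse, color the cells of a fine grid according to whether they meet $K$, apply the Hex theorem \cite{Gale}, and take a Hausdorff limit.)

\begin{lemma}\label{l.stretch}
If $H\subset B$ is a horizontal continuum and $w$ is a word, then $f^{n(w)}(H\cap S_w)$ contains a horizontal continuum of $B$.
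\end{lemma}

\begin{proof}
By induction it suffices to treat one branch $S$, of length $n$. Let $G:=(\Theta|_S)^{-1}$. The map $G$ preserves the second coordinate, so it sends each vertical continuum to a vertical continuum, which meets $H$. By ($*$), $\Theta(H\cap S)$ contains a horizontal continuum $H_1$. The map $f^n\circ G$ preserves the first coordinate, so $f^nG(H_1)\subset f^n(H\cap S)$ is horizontal.
\end{proof}

The next definition is a time-symmetric form of the one in \cite[Section 3]{LT}.

\begin{definition}
There is a \emph{passage of duration $t\geq1$ from $B$ to $B'$} if $f^tH\cap V\neq\varnothing$ for every horizontal continuum $H\subset B$ and every vertical continuum $V\subset B'$. We write $B\to B'$ if there is a passage of some duration.
\end{definition}

By ($*$), the condition means that $f^tH$ always contains a horizontal continuum of $B'$. Time reversal exchanges $B\to B'$ and $B'\to B$.

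\begin{proposition}\label{p.cross}
Let $Q'$ be an $\cO'$-quadrilateral in $B'$, let $\cO\neq\cO'$ be a periodic orbit meeting $\Lambda$, and let $p\in\cO$.
\begin{enumerate}[(1)]
\item If $W^u(p)$ meets both $Q'$ and $M\setminus\overline{Q'}$, then $B\to B'$.
\item If $W^s(p)$ meets both $Q'$ and $M\setminus\overline{Q'}$, then $B'\to B$.
\end{enumerate}
\end{proposition}

\begin{proof}
By time reversal it is enough to prove (1). By Lemma~\ref{l.periodic}(2), an arc $f^mV^u(\xi)\subset W^u(p)$ meets $Q'$ and $M\setminus\overline{Q'}$. It avoids $\partial^uQ'$ because $\cO\neq\cO'$. Follow it from a point of $Q'$ to a point outside $\overline{Q'}$, taken just after it first leaves $\overline{Q'}$. We obtain a subarc $\gamma$ of $V^u(\xi)$, lying over an interval $[u_1,u_2]$, such that $f^m\gamma$ is interior to $B'$ and has its endpoints strictly on opposite sides of a stable curve $V^s(\omega')=\{u=g(s)\}$ of $B'$.

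For $j\geq1$, consider the words $w:=\xi_{-j}\cdots\xi_{-1}$ and $w':=\omega'_0\cdots\omega'_{j-1}$. Let $H\subset B$ be a horizontal continuum and $V\subset B'$ a vertical one. Lemmas~\ref{l.stretch} and~\ref{l.coding}(2) and their time reversals provide:
\begin{itemize}
\item[--] a horizontal continuum $H_1\subset f^{n(w)}H$ of $B$, within vertical distance $2r8^{-j}$ of $V^u(\xi)$;
\item[--] a vertical continuum $V_1\subset f^{-n(w')}V$ of $B'$, contained in the band $|u-g(s)|\leq2r'8^{-j}$.
\end{itemize}
By ($*$), $H_1$ contains a horizontal continuum $H_2$ of the rectangle $[u_1,u_2]\times[-r,r]$. It lies within $2r8^{-j}$ of $\gamma$, and it has points that close to each endpoint of $\gamma$.

Hence, for a large $j$ which does not depend on $H$ or $V$, the continuum $f^mH_2$ lies in $B'$ and has a point strictly on each side of the band. Join these two points to the corresponding sides of $B'$ by horizontal segments, which miss the band. The result is a horizontal continuum of $B'$, so it meets $V_1$. Thus $f^mH_2$ meets $V_1$, and there is a passage of duration $n(w)+m+n(w')$.
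\end{proof}

\subsection{Passages in both directions}

\begin{theorem}\label{t.switch}
Let $\mu,\mu'$ be ergodic m.m.e.'s. If $B\to B'$ and $B'\to B$, then $\mu=\mu'$.
\end{theorem}

\begin{proof}
Let $a$ and $b$ be durations of passages from $B$ to $B'$ and from $B'$ to $B$. Suppose that $\mu\neq\mu'$. Choose a Lipschitz function $\varphi$ with $\int\varphi\,d\mu=0$ and $\int\varphi\,d\mu'=1$, and write $\varphi_k:=\sum_{i=0}^{k-1}\varphi\circ f^i$. Let $c:=\frac12\min\{\mu(\Lambda),\mu'(\Lambda')\}$. Fix an arbitrary integer $J\geq2$ and put $\eta:=1/(4J)$.

\step{1}{Counting typical words.}

Call a word $w$ of length $k$ in $\cP$ \emph{typical} if $|\varphi_k|\leq\eta k$ on $S_w$. By Lemma~\ref{l.coding}(3), the oscillation of $\varphi_k$ on $S_w$ is bounded independently of $w$. So if $k$ is large and $w$ is not typical, then $|\varphi_k|>\eta k/2$ on all of $S_w$. The sets $S_w$ with $n(w)=k$ are disjoint, and each has measure at least $\mu(\Lambda)e^{-hk}$ by Theorem~\ref{t.return}(2). By the ergodic theorem, only $o(e^{hk})$ of these words are not typical.

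Likewise, call a word $w'$ of length $k$ in $\cP'$ typical if $|\varphi_k-k|\leq\eta k$ on $S_{w'}$. By Corollary~\ref{c.renewal}(1), there are arbitrarily large integers $L$ such that, for every $j\geq1$, each of the two alphabets has at least $ce^{hjL}$ typical words of length $jL$. Fix such an $L>4(a+b)\sup|\varphi|$, and let $N:=JL+a+b$.

\step{2}{Changing boxes.}

For $0<j<J$, take a typical word $w$ of length $(J-j)L$ in $\cP$ and a typical word $w'$ of length $jL$ in $\cP'$. Set
$$K(w,w'):=S_w\cap f^{-n(w)-a}S_{w'} .$$
On this compact set,
$$|\varphi_N-jL|\leq\eta JL+(a+b)\sup|\varphi|<L/2 .$$
So a point of $K(w,w')$ determines $j$. It then determines $w$ and $w'$, because their lengths are known. We thus obtain a finite family $\mathcal K$ of pairwise disjoint compact sets, indexed by at least $(J-1)c^2e^{hJL}$ pairs of words.

Let $H\subset B$ be a horizontal continuum. Apply in turn Lemma~\ref{l.stretch} for $w$, the first passage, Lemma~\ref{l.stretch} for $w'$, and the second passage. This shows that $f^N(H\cap K(w,w'))$ contains a horizontal continuum of $B$. By induction, any finite sequence of sets in $\mathcal K$ is visited in order by some orbit of $f^N$. These sets are at positive distance from each other, so $\log\#\mathcal K\leq\htop(f^N)=Nh$. Therefore
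$$(J-1)c^2\leq e^{h(a+b)} .$$
This is impossible for large $J$.
\end{proof}

\section{Proof of the Main Theorem}\label{s.main}

From now on $f$ is $C^\infty$ and $h>0$. Smoothness enters only through two consequences of Yomdin's theory \cite{Yomdin}. For a compact invariant set $Y$, let $\mathcal N(Y,n,\delta)$ be the least number of sets needed to cover $Y$, each having diameter at most $\delta$ at the times $0,\dots,n-1$.
\begin{enumerate}[\quad(Y1)]
\item The function $\mu\mapsto h(f,\mu)$ is upper semicontinuous \cite{Newhouse}. Hence the set of m.m.e.'s is non-empty and weak-$*$ compact.
\item For each $\eta>0$ there is $\delta>0$ such that every compact invariant set $Y$ satisfies
$$\htop(f|_Y)\leq\eta+\limsup_{n\to\infty}\tfrac1n\log\mathcal N(Y,n,\delta).$$
This is Bowen's inequality \cite[Theorem 2.4]{Bowen}, combined with the vanishing of the tail entropy of $C^\infty$ maps \cite{Buzzi97}.
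\end{enumerate}

\subsection{Finiteness}

Take $\delta$ from (Y2) with $\eta=h/2$. Cover $M$ by $C$ sets of diameter at most $\delta$, and choose $\kappa\in(0,1)$ with $\kappa\log C<h/2$.

Consider all sets $f^kQ$ of diameter at most $\delta$, where $k\in\Z$ and $Q$ is a quadrilateral in the box of some ergodic m.m.e. By Lemma~\ref{l.periodic}(3), their union has full measure for every ergodic m.m.e., hence for every m.m.e. So each m.m.e.\ gives mass larger than $1-\kappa$ to some finite subunion. These sets are open, so this is an open condition on the measure. By (Y1), a single finite subunion
$$U=f^{k_1}Q_1\cup\dots\cup f^{k_l}Q_l$$
has mass larger than $1-\kappa$ for every m.m.e. Here $Q_i$ is an $\cO_i$-quadrilateral in the box $B_i$ of an ergodic m.m.e.\ $\mu_i$. We show that every ergodic m.m.e.\ $\mu$ is one of $\mu_1,\dots,\mu_l$.

Choose a periodic orbit $\cO$ which meets the set $\Lambda$ of $\mu$ and differs from $\cO_1,\dots,\cO_l$. Let $\tau$ be its period. By Lemma~\ref{l.periodic}(1), there are $p,p'\in\cO$ such that
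$$K:=\overline{W^u(p)}\cap\overline{W^s(p')}$$
has positive $\mu$-measure. Note that $f^\tau K=K$.

\medbreak\noindent{\sc Claim.} \emph{Some iterate $f^jK$ meets $U$ and has diameter larger than $\delta$.}

\begin{proof}
By ergodicity, $\mu=\frac1\tau\sum_{j=0}^{\tau-1}f^j_*\mu(\,\cdot\,|K)$. Since $\mu(M\setminus U)<\kappa$, the set $f^jK$ misses $U$ for fewer than $\kappa\tau$ residues $j$ modulo $\tau$. Suppose that the claim fails. Then, among any $n$ consecutive iterates of $K$, at most $\kappa(n+\tau)$ have diameter larger than $\delta$. We subdivide by the cover of $M$ at those times only. For $Y:=\bigcup_jf^jK$, this gives
$$\mathcal N(Y,n,\delta)\leq\tau\,C^{\kappa(n+\tau)} .$$
As $\mu(Y)=1$, (Y2) yields $h\leq\htop(f|_Y)\leq h/2+\kappa\log C<h$, a contradiction.
\end{proof}

This iterate meets some $f^{k_i}Q_i$ and is not contained in its closure. Hence each of $W^u(f^{j-k_i}p)$ and $W^s(f^{j-k_i}p')$ meets both of the open sets $Q_i$ and $M\setminus\overline{Q_i}$. Proposition~\ref{p.cross} gives $B\to B_i$ and $B_i\to B$, and Theorem~\ref{t.switch} gives $\mu=\mu_i$. This proves item (1).

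\subsection{Uniqueness}

Suppose that $f$ is topologically transitive. A m.m.e.\ exists by (Y1), so it suffices to show that any two ergodic m.m.e.'s $\mu,\mu'$ coincide.

Choose distinct periodic orbits $\cO,\cO'$ meeting $\Lambda,\Lambda'$ respectively. By Lemma~\ref{l.periodic}(3), there are an $\cO$-quadrilateral $Q$ in $B$ and an $\cO'$-quadrilateral $Q'$ in $B'$ with $\overline Q\cap\cO'=\overline{Q'}\cap\cO=\varnothing$. By Lemma~\ref{l.coding}(3), the forward iterates of $\partial^sQ$ approach $\cO$ uniformly, and the backward iterates of $\partial^uQ'$ approach $\cO'$ uniformly. So for all large $n$,
$$f^n(\partial^sQ)\cap\overline{Q'}=\varnothing\qquad\text{and}\qquad f^n(\overline Q)\cap\partial^uQ'=\varnothing .$$
By transitivity, $f^nQ$ meets $Q'$ for one such $n$. The second relation shows that $Q'\not\subset f^nQ$. Being connected, $Q'$ therefore meets $f^n(\partial Q)$. By the first relation, it meets the image of an unstable side of $Q$, and the endpoints of this image lie outside $\overline{Q'}$.

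This image is contained in $W^u(p)$ for some $p\in\cO$, so Proposition~\ref{p.cross} gives $B\to B'$. Exchanging the two measures gives $B'\to B$. By Theorem~\ref{t.switch}, $\mu=\mu'$. This proves item (2).

\subsection{The Bernoulli property}

Suppose that $f$ is topologically mixing, and let $\mu$ be its m.m.e. For every $q\geq1$, the diffeomorphism $f^q$ is topologically transitive and $\mu$ is a m.m.e.\ for $f^q$. By item (2) it is the only one, so it is ergodic for $f^q$. Corollary~\ref{c.renewal}(2) shows that $(f,\mu)$ is isomorphic to a Bernoulli scheme. This proves item (3) and completes the proof of the Main Theorem.\qed

\end{document}
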